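\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphlem}{Lemma}
\renewcommand{\thealphlem}{\Alph{alphlem}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{{\rm dist}}
\date{}
\begin{document}
\begin{center}
{\Large \bf On Circular Colorings of Graph Powers Beyond Four}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $q=\frac{2r+1}{2s+1}$. Hajiabolhassan and Taherkhani proved that
$\chi_c(G)$ and $\chi_c(G^q)$ determine each other when $\chi_c(G^q)<4$. We
study the relation between the two parameters without this restriction. We show
that if $q\geq 1$ and $2m\leq\chi_c(G^q)<2m+2$ for an integer $m$, then
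$$\chi_c(G)\leq 2m+C_m\,\frac{\chi_c(G^q)-2m}{q^{2m-1}},$$
and that this is best possible, uniformly in $q$ and $\chi_c(G^q)$, apart from
the constant $C_m$. For $q<1$, we show that their formula gives $\chi_c(G)$ up
to a factor depending only on $\chi_c(G^q)$. As a consequence, for fixed odd
$t$, the largest circular chromatic number of a graph with an $s$-wide
$t$-coloring is $t-1+\Theta(s^{2-t})$. This improves the bound $t-1+O(1/s)$ of
Simonyi and Tardos for all odd $t\geq5$. Finally, we obtain estimates of the
correct order for odd-chromatic Borsuk and Schrijver graphs.
\end{abstract}

\section{Introduction}
Building on a lemma of Tardif \cite{Tar}, Hajiabolhassan and Taherkhani
\cite{HT11} computed the circular chromatic number of a fractional power $G^q$
from that of $G$, under the hypothesis $\chi_c(G^q)<4$. It is natural to ask what
a circular coloring of $G^q$ says about $G$ when this hypothesis is dropped. Call
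a quotient of two positive odd integers an {\it exponent}. For an exponent $q$ and
a rational number $x\geq2$, set
$$F(q,x)=\sup\{\chi_c(G)\mid \chi_c(G^q)\leq x\}.$$
The results of \cite{HT11} show that $F(q,x)=\infty$ if $q\leq1-2/x$, and that
for $q>1-2/x$ and $x<4$ it is equal to
$$\Phi(q,x)=\frac{2qx}{(q-1)x+2}.$$
In this paper, we determine the order of $F(q,x)$ in all remaining cases. Our main
result, Theorem~\ref{main}, states that
$$F(q,x)=2m+\Theta\left(\frac{x-2m}{q^{2m-1}}\right)\qquad(q\geq1,\ \ 2m\leq x<2m+2),$$
where the implied constants depend only on the integer $m$. The range treated in
\cite{HT11} is $m=1$. We do not determine the best constants for $m\geq2$.

The closest earlier work for $x\geq4$ concerns integers $x=t$. An {\it $s$-wide
coloring} of $G$ is a proper coloring of $G^{2s-1}$. The results of Simonyi and
Tardos \cite{ST} give $F(2s-1,t)=t$ for even $t$ (see also Meunier \cite{Meu}),
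and $t-1<F(2s-1,t)\leq t-1+O(1/s)$ for fixed odd $t$. They also showed that the
circular chromatic numbers of $t$-chromatic Schrijver and Borsuk graphs approach
$t-1$ when $t$ is odd. Lam, Lin, Gu, and Song \cite{LLGS} had found this behavior
for generalized Mycielskians of complete graphs. Wrochna \cite{Wro} proved that
dual powers act on the box complex like subdivisions, and this picture motivates
our constructions.

The rest of Section~1 fixes notation and lists the results we quote. Section~2
treats exponents $q\geq1$, and Section~3 treats exponents $q<1$. Borsuk and
Schrijver graphs are the subject of Section~4.

All graphs except Borsuk graphs are finite. We write $G\longrightarrow H$ when
$G$ has a homomorphism to $H$, and $G\longleftrightarrow H$ when there are
homomorphisms in both directions. For $t\in\R$, let $|t|_L$ be the distance from
$t$ to $L\Z$. For $\lambda\geq0$, let $[t]_\lambda$ be the median of
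$-\lambda,t,\lambda$; this is an odd $1$-Lipschitz function of $t$. The maximum
norm is denoted by $\|\cdot\|$. For every norm $\nu$ and non-zero vectors $y,y'$,
\begin{equation}\label{norm}
\nu\left(\frac{y}{\nu(y)}-\frac{y'}{\nu(y')}\right)\leq\frac{2\nu(y-y')}{\nu(y)}.
\end{equation}

A {\it circular $x$-coloring} of $G$ is a map $c:V(G)\to\R/\Z$ such that
$|c(u)-c(v)|_1\geq1/x$ for each edge $uv$. The infimum of such $x$ is $\chi_c(G)$,
which is infinite if $G$ has a loop. A finite graph satisfies $\chi_c(G)\leq p/d$
if and only if it maps to the circular complete graph $K_{p/d}$, in which
$i,j\in\Z_p$ are adjacent when $|i-j|_p\geq d$. For a finite loopless graph with
an edge, the infimum is attained, it is a fraction with numerator at most
$|V(G)|$, and $\lceil\chi_c(G)\rceil=\chi(G)$. These facts give the following lemma.

\begin{alphlem}\label{count}{\rm\cite{Zhu}}
If $m$ is a positive integer and $\chi(G)>2m$, then $\chi_c(G)\geq2m+1/|V(G)|$.
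\end{alphlem}

Let $a$ and $b$ be odd. In the graph $G^a$, two vertices of $G$ are adjacent when
some walk of length $a$ joins them. Equivalently, some odd walk of length at most
$a$ joins them. The graph $G^{1/b}$ arises by subdividing every edge into a path
of length $b$, and $G^{a/b}=(G^{1/b})^a$.

\begin{alphlem}\label{mono}{\rm\cite{HT10}}
If $a,b,l$ are positive odd integers, then $G^{al/bl}\longleftrightarrow G^{a/b}$.
Consequently, $G^q\longrightarrow G^{q'}$ for all exponents $q\leq q'$.
\end{alphlem}

\begin{alphthm}\label{HT}{\rm\cite{HT11}}
Let $G$ be a non-bipartite graph with $\chi_c(G)=y$, and let $q$ be an exponent.
\begin{description}
\item[a)] If $q<\frac{y}{y-2}$, then $\chi_c(G^q)\leq\frac{2y}{(1-q)y+2q}$.
\item[b)] If $\chi_c(G^q)<4$, then $\chi_c(G^q)=\frac{2y}{(1-q)y+2q}$, that is,
$y=\Phi(q,\chi_c(G^q))$.
\end{description}
\end{alphthm}

Applying part (a) to circular complete graphs gives $F(q,x)\geq\Phi(q,x)$ for
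$q>1-2/x$. By part (b), equality holds if $x<4$.

The {\it generalized Mycielskian} $M_s(H)$ has the vertices $(v,i)$, where
$v\in V(H)$ and $0\leq i<s$, and one more vertex $z$. Whenever $u$ and $v$ are
adjacent in $H$, we join $(u,0)$ to $(v,0)$, and $(u,i)$ to $(v,i+1)$ for
$0\leq i<s-1$. The vertex $z$ is joined to every $(v,s-1)$. We write $M_s^n$ for
the $n$-fold iteration. Part (a) below is due to Stiebitz.

\begin{alphthm}\label{myc}
Let $n$ and $s$ be positive integers.
\begin{description}
\item[a)] {\rm\cite{GJS}} For every odd cycle $C_N$, we have $\chi(M_s^n(C_N))=n+3$.
\item[b)] {\rm\cite{ST}} If $n$ is even, then $\chi_c(M_s^n(K_2))=n+2$.
\end{description}
\end{alphthm}

We also need the Bernstein--Szeg\H{o} inequality.

\begin{alphthm}\label{BS}{\rm\cite{BE}}
If $T$ is a real $2\pi$-periodic trigonometric polynomial of degree at most $m$ and
$|T|\leq1$, then $(T')^2+m^2T^2\leq m^2$.
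\end{alphthm}

\section{Circular Chromatic Number of Large Powers}
Call a pair $(A,B)$ of non-empty finite subsets of $\R/\Z$ {\it $x$-separated} if
$|a-b|_1\geq1/x$ for all $a\in A$ and $b\in B$. In the cyclic order, $A\cup B$
splits into maximal runs of points from the same set. We call these the
{\it $A$-blocks} and the {\it $B$-blocks}. The two kinds alternate, and the
{\it gap} between consecutive blocks has length at least $1/x$. Hence, if
$x<2m+2$, there are at most $m$ blocks of each kind.

We begin with an explicit inequality. For $m=1$ its bound is $\Phi(k,x)$, so it
extends Theorem~\ref{HT}(b) for integer exponents. The last step of the proof is
the standard potential argument; see \cite{GTZ}.

\begin{thm}\label{linear}
Let $m\geq1$ and $j\geq0$ be integers, $k=2mj+1$, and $2m\leq x<2m+2$. If
$\chi_c(G^k)\leq x$, then
$$\chi_c(G)\leq\frac{kx}{jx+1}=2m+\frac{x-2m}{jx+1}.$$
\end{thm}
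\begin{proof}
Let $c$ be a circular $x$-coloring of $G^k$. For adjacent vertices $u,v$ of $G$,
let the weight $\ell(u,v)\in(0,1)$ represent $c(v)-c(u)$. Then
$\ell(u,v)+\ell(v,u)=1$.

Consider a walk of length $k$. The colors at its even positions and those at its
odd positions form an $x$-separated pair, which has $2l\leq2m$ gaps. Move around
the circle in the positive direction from each color of the walk to the next.
Every step crosses a gap, so we cross at least $2lj+1$ successive gaps. Hence the
walk has weight at least $j+1/x$.

Put $\beta=(j+1/x)/k$. Traversing a closed walk $k$ times shows that its average
weight is at least $\beta$. Therefore the minimum $h(v)$ of $\sum(\ell-\beta)$ over
all walks ending at $v$ exists. For adjacent $u,v$ we have
$\ell(u,v)+h(u)-h(v)\geq\beta$. Exchanging $u$ and $v$ shows that the same quantity
is at most $1-\beta$. Thus $c-h$ is a circular $(1/\beta)$-coloring of $G$.
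\end{proof}

To replace the rate $1/k$ by $1/k^{2m-1}$, we use the following notion.

\begin{defin}
An {\it $(n,\varepsilon,\delta)$-frame} of $G$ is a pair of maps $w:V(G)\to\R^n$
and $\phi:V(G)\to\R/2\Z$ such that every edge $uv$ satisfies
\begin{description}
\item[i)] $\|w(u)+w(v)\|\leq\varepsilon$;
\item[ii)] if $\|w(u)\|<1$ and $\|w(v)\|<1$, then $|\phi(v)-\phi(u)-1|_2\leq\delta$.
\end{description}
For $n=0$ we take $\|w\|=0$. The {\it error} of the coordinate $w_j$ is the
supremum of $|w_j(u)+w_j(v)|$ over all edges $uv$.
\end{defin}

The value of $\|w\|$ changes by at most $\varepsilon$ along an edge. Also, replacing
every $w_j$ by $[w_j]_1$ gives a frame with the same parameters. In the next two
lemmas and in Theorem~\ref{frame}, the graph may be infinite and is not assumed to
be loopless.

\begin{lem}\label{color}
For every $m\geq2$ there is $\eta_m\in(0,\frac18]$ such that, if $G$ has a
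$(2m-2,\eta_m,\delta)$-frame with $0\leq\delta\leq\eta_m$, then
$\chi_c(G)\leq\frac{2m}{1-\delta}$.
\end{lem}
\begin{proof}
Put $n=2m-2$ and $\sigma=1/(128n)$. For $w\in[-1,1]^n$ and $\phi\in\R/2\Z$, define
the $2m$-periodic function
$$P_{w,\phi}(t)=(1-\|w\|)\cos\pi(t-\phi)+\sum_{j=1}^{m-1}
\left(w_{2j-1}\cos\frac{\pi jt}{m}+w_{2j}\sin\frac{\pi jt}{m}\right).$$
We claim that some $\gamma>0$ has the following property. If $\|w\|\geq\sigma$ and
$\max|P_{w,\phi}+P_{w',\phi'}|\leq\gamma$, then any maximum points $a$ of
$P_{w,\phi}$ and $a'$ of $P_{w',\phi'}$ satisfy $|a-a'|_{2m}\geq1+\gamma$.

Otherwise, compactness gives a function $P=P_{w,\phi}$ with $\|w\|\geq\sigma$ that
has a maximum point and a minimum point at distance at most $1$. Since $P$ is not
constant, we can add a constant and rescale to obtain a function $T$ with range
$[-1,1]$. There is an interval $J$ of length at most $1$ such that $T$ takes the
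values $1$ and $-1$ at its ends and $|T|<1$ inside. Theorem~\ref{BS} gives
$(T')^2\leq\pi^2(1-T^2)$, so $|(\arccos T)'|\leq\pi$ inside $J$. As $\arccos T$
changes by $\pi$ along $J$, it is linear with slope $\pm\pi$. Hence
$T(t)=\cos\pi(t-t_0)$ on $J$, and therefore everywhere. This forces $w=0$, a
contradiction, and the claim follows.

Set $\eta_m=\min\{\sigma,4\sigma\gamma,\gamma/(n+5)\}$. Take a frame as in the
statement with $\|w\|\leq1$, and write $P_v=P_{w(v),\phi(v)}$. For each edge $uv$,
\begin{equation}\label{close}
\max|P_u+P_v|\leq(n+1)\eta_m+\pi\delta\leq\gamma.
\end{equation}
Here we use (ii) if both $\|w(u)\|$ and $\|w(v)\|$ are less than $1$. Otherwise one
of the factors $1-\|w\|$ is zero and the other is at most $\eta_m$.

Let $a(v)\in\R$ be a maximum point of $P_v$, and let $b(v)$ be a point of
$\phi(v)+2\Z$ nearest to $a(v)$. Since $P_v(a(v))\geq P_v(b(v))$ and
$1-\cos\pi t\geq2t^2$ on $[-1,1]$, we have
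$$2(1-\|w(v)\|)(a(v)-b(v))^2\leq2n\|w(v)\|.$$
In particular, $|a(v)-b(v)|\leq\frac14$ whenever $\|w(v)\|\leq4\sigma$.

Let $\lambda(v)$ be $\frac14$ if $\|w(v)\|\leq2\sigma$, be $0$ if
$\|w(v)\|\geq3\sigma$, and be linear in $\|w(v)\|$ in between. Define
$$c(v)={\rm median}\{a(v)-\lambda(v),\ b(v),\ a(v)+\lambda(v)\}.$$
It suffices to show that $|c(u)-c(v)|_{2m}\geq1-\delta$ for every edge $uv$, since
then $c/2m$ is the required coloring.

If $\|w\|\geq3\sigma$ at both ends, then $c=a$ at both ends, and we apply the claim
and (\ref{close}). If $\|w\|\leq2\sigma$ at both ends, then $c=b$ at both ends, and
we apply (ii). In the remaining case, $\sigma\leq\|w\|\leq4\sigma$ at both ends.
By the claim, after shifting $a(v)$ and $b(v)$ by the same multiple of $2m$, we have
$$1+\gamma\leq a(v)-a(u)\leq2m-1-\gamma.$$
Then $b(v)-b(u)$ lies in $[\frac12,2m-\frac12]$ and is within $\delta$ of an odd
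integer. Also, $|\lambda(u)-\lambda(v)|\leq\eta_m/(4\sigma)\leq\gamma$. Hence each of
the three functions $g=a-\lambda$, $g=b$, and $g=a+\lambda$ satisfies
$$g(u)+1-\delta\leq g(v)\leq g(u)+2m-1+\delta.$$
The median is monotone and commutes with translations, so $c$ satisfies these
inequalities as well.
\end{proof}

Lemma~\ref{color} gains nothing from coordinates whose error is much smaller than
$\eta_m$. The next lemma trades such a coordinate for a smaller $\delta$. In the
cylinder with coordinates $(\phi,w_j)$, we replace the circle $w_j=0$ by a long
zigzag curve and measure the new $\phi$ along that curve.

\begin{lem}\label{fold}
Let $0<\delta\leq\eta\leq\frac18$, and let $(w,\phi)$ be an $(n,\eta,\delta)$-frame
of $G$ in which $w_j$ has error at most $\varepsilon$. Then $G$ has an
$(n,20\eta,24\varepsilon\delta/\eta)$-frame $(w',\phi')$ such that $w'_l=8w_l$ for
all $l\neq j$.
\end{lem}
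\begin{proof}
Let $M$ be the largest odd integer not exceeding $\eta/\delta$, so that
$M\geq\eta/(3\delta)$. Define $S(t)=2(-1)^i(t-i)$, where
$i=\lfloor t+\frac12\rfloor$. This function is $2$-Lipschitz, $|S|\leq1$, and
$S(t+M)=-S(t)$. Let $\rho(v)$ be $1$ if $\|w(v)\|\leq\frac12$, be $0$ if
$\|w(v)\|\geq\frac34$, and be linear in $\|w(v)\|$ in between. Choose a real
representative of $\phi(v)$ and put
$$t_v=M\phi(v),\qquad i_v=\lfloor t_v+\tfrac12\rfloor,\qquad h_v=[8w_j(v)]_{1/2},$$
$$w'_j(v)=8w_j(v)-2\rho(v)S(t_v),\qquad \phi'(v)=\frac{i_v+(-1)^{i_v}h_v}{M}.$$
Neither $w'_j(v)$ nor the class of $\phi'(v)$ modulo $2$ depends on the
representative.

Let $uv$ be an edge. If $\rho(u)$ or $\rho(v)$ is non-zero, then $\|w\|<1$ at both
ends, and so
$$|\rho(u)S(t_u)+\rho(v)S(t_v)|\leq|\rho(u)-\rho(v)|+|S(t_u)+S(t_v)|
\leq4\eta+2M\delta\leq6\eta.$$
Thus every coordinate of $w'$ has error at most $8\eta+12\eta=20\eta$.

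Suppose that $\|w'(v)\|<1$. Then $\|w(v)\|<\frac38$, so $\rho(v)=1$ and
$|8w_j(v)-2S(t_v)|<1$. It follows that, for either choice of sign,
\begin{equation}\label{turn}
\pm(t_v-i_v)\geq\tfrac38\quad\Longrightarrow\quad(-1)^{i_v}h_v=\pm\tfrac12.
\end{equation}
Now let $uv$ be an edge with $\|w'\|<1$ at both ends. Choose the representatives so
that $|t_v-t_u-M|\leq M\delta\leq\frac18$. Then $i_v-i_u-M\in\{-1,0,1\}$. If this
number is $0$, then $i_u$ and $i_v$ have different parities, and
$$|\phi'(v)-\phi'(u)-1|=\frac{|h_u+h_v|}{M}\leq\frac{8\varepsilon}{M}
\leq\frac{24\varepsilon\delta}{\eta}.$$
If it is $1$, then $t_u-i_u\geq\frac38$ and $t_v-i_v\leq-\frac38$. By (\ref{turn}),
$$M\phi'(v)=i_v-\tfrac12=i_u+\tfrac12+M=M\phi'(u)+M,$$
so $\phi'(v)-\phi'(u)=1$. The case $-1$ is symmetric.
\end{proof}

\begin{thm}\label{frame}
For every $m\geq2$ there is $\varepsilon_m>0$ such that, if $G$ has a
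$(2m-2,\varepsilon,\delta)$-frame with $0<\varepsilon,\delta\leq\varepsilon_m$, then
$$\chi_c(G)\leq2m+4m\left(\frac{\varepsilon}{\varepsilon_m}\right)^{2m-2}\delta.$$
\end{thm}
\begin{proof}
Put $n=2m-2$, $\eta=20^{-n}\eta_m$, $\varepsilon_m=\eta/24$, and
$\delta_j=(\varepsilon/\varepsilon_m)^j\delta$. Note that $\delta_j\leq\eta$. For
$0\leq j\leq n$, there is an $(n,20^j\eta,\delta_j)$-frame whose coordinates
$j+1,\ldots,n$ have error at most $20^j\varepsilon$. This holds for $j=0$, and
Lemma~\ref{fold}, applied to coordinate $j+1$, gives the inductive step. For $j=n$,
Lemma~\ref{color} yields $\chi_c(G)\leq2m/(1-\delta_n)\leq2m+4m\delta_n$.
\end{proof}

Next, we obtain a frame from a coloring of a power. We use truncated distances to
color classes, as in the universal graphs for wide colorings \cite{GJS,ST}, and
then take Fourier coefficients. Trigonometric maps from measures on the circle to
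spheres were used for lower bounds on $\chi_c$ by Adams, Bush, and Frick \cite{ABF}.

\begin{lem}\label{dist}
Let $r\geq1$, and let $W\subseteq V(G)$ be such that no odd walk of length less than
$2r$ has both ends in $W$. Put $D(v)=\min\{r,\dist(v,W)\}$ and
$h_W(v)=(-1)^{D(v)}(r-D(v))$. Then $|h_W(u)+h_W(v)|\leq1$ for every edge $uv$.
\end{lem}
\begin{proof}
The hypothesis excludes $D(u)=D(v)<r$. Hence either $D(u)=D(v)=r$ or
$|D(u)-D(v)|=1$, and the inequality holds in both cases.
\end{proof}

\begin{lem}\label{power}
For every $m\geq2$ there is a constant $L_m$ with the following property. If
$r\geq3$ is odd, $2m\leq x<2m+2$, and $\chi_c(G^{3r})\leq x$, then $G$ has a
$\left(2m-2,\frac{L_m}{r},\frac{x-2m}{rx}\right)$-frame.
\end{lem}
\begin{proof}
We may assume that $G$ has no isolated vertices. Let $c$ be a circular $x$-coloring
of $G^{3r}$, and let $I(v)$ be the open arc of length $1/x$ centered at $c(v)$. For
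$\theta\in\R/\Z$, Lemma~\ref{dist} applies to $W_\theta=\{u\mid\theta\in I(u)\}$.
Define the step function $f_v(\theta)=h_{W_\theta}(v)/r$. Then $|f_v|\leq1$, and
$|f_u+f_v|\leq1/r$ for every edge $uv$. Moreover, $f_v=1$ on $I(v)$, and
$f_v\leq-\frac12$ on $I(u)$ for a neighbor $u$ of $v$. So the positive and negative
parts $f_v^+$ and $f_v^-$ have integrals in $[\frac1{2x},1]$. Put
$$g_v=\frac{f_v^+}{\int f_v^+}-\frac{f_v^-}{\int f_v^-}.$$
Then $\int g_v=0$ and $g_v\geq1$ on $I(v)$. For an edge $uv$ we have
$|f_u^{\pm}-f_v^{\mp}|\leq1/r$, so (\ref{norm}) gives $\int|g_u+g_v|\leq8x/r$.

Let $K=(4m+4)^{2m}$, and let $w(v)\in\R^{2m-2}$ have the coordinates
$$K\int g_v(\theta)\cos2\pi j\theta\,d\theta,\qquad
K\int g_v(\theta)\sin2\pi j\theta\,d\theta\qquad(1\leq j\leq m-1).$$
Condition (i) holds with $L_m=16(m+1)K$. It remains to define $\phi$ on
$U=\{v\mid\|w(v)\|<1\}$.

Let $A(v)$ and $B(v)$ be the sets of colors of the vertices whose distance from $v$
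is at most $r$ and is even or odd, respectively. This pair is $x$-separated. We
claim that it has exactly $m$ blocks of each kind when $v\in U$.

Suppose instead that it has $2l\leq2m-2$ gaps, with midpoints $t_1,\ldots,t_{2l}$.
These points cut the circle into arcs, each containing one block, and they lie in
no $I(u)$ with $\dist(u,v)\leq r$. Hence $g_v\geq0$ on the arcs containing
$A(v)$-blocks, and $g_v\leq0$ on the others. For a suitable sign, the function
$$P(\theta)=\pm\prod_{i=1}^{2l}\sin\pi(\theta-t_i)$$
therefore satisfies $Pg_v\geq0$. On the middle half of $I(v)$, each factor has
absolute value at least $1/(2x)$. Thus
$$\int Pg_v\geq(2x)^{-2l-1}\geq(4m+4)^{1-2m}.$$
On the other hand, $P$ is a $1$-periodic trigonometric polynomial of degree
$l\leq m-1$. Since $|P|\leq1$, its coefficients have absolute value at most $2$. As
$\int g_v=0$ and $\|w(v)\|<1$, we get $\int Pg_v\leq(4m-4)/K$. This contradiction
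proves the claim.

For $v\in U$, choose one point from each $A(v)$-block, and let $\psi(v)\in\R/\Z$ be
the sum of these $m$ points. Suppose that $u,v\in U$ are joined by a walk of length
$r$. Put
$$X=A(v)\cup B(u),\qquad Y=B(v)\cup A(u).$$
Any vertex contributing to $X$ is joined to any vertex contributing to $Y$ by an
odd walk of length at most $3r$. So $(X,Y)$ is $x$-separated and has at most $m$
blocks of each kind. The $m$ points chosen for $v$ are separated from each other by
points of $B(v)\subseteq Y$, so there is exactly one in each $X$-block. Likewise,
each $Y$-block contains exactly one point chosen for $u$.

The two sets of chosen points therefore alternate, and they cut the circle into
$2m$ arcs of length at least $1/x$. Modulo $1$, the difference $\psi(u)-\psi(v)$ is
the total length of $m$ of these arcs, which lies in $[m/x,1-m/x]$. Hence $\psi$ is
a circular $(x/m)$-coloring of $G[U]^r$.

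Since $2\leq x/m<4$, the case $m=1$ of Theorem~\ref{linear} gives a map
$c':U\to\R/\Z$ such that every edge $uv$ of $G[U]$ satisfies
$$|c'(u)-c'(v)|_1\geq\frac1r\left(\frac{r-1}{2}+\frac mx\right)
=\frac12-\frac{x-2m}{2rx}.$$
Take $\phi=2c'$ on $U$, and define $\phi$ arbitrarily elsewhere.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
For every positive integer $m$ there are constants $c_m,C_m>0$ such that, for every
exponent $q\geq1$ and every rational number $x$ with $2m\leq x<2m+2$,
$$2m+c_m\,\frac{x-2m}{q^{2m-1}}\ \leq\ F(q,x)\ \leq\ 2m+C_m\,\frac{x-2m}{q^{2m-1}}.$$
\end{thm}
\begin{proof}
For $m=1$ we have $F(q,x)=\Phi(q,x)=2+\frac{2(x-2)}{(q-1)x+2}$, and the denominator
lies between $2q$ and $4q$. So let $m\geq2$ and $n=2m-2$. All implied constants
below depend only on $m$.

For the upper bound, let $\chi_c(G^q)\leq x$. By Lemma~\ref{mono},
$\chi_c(G)\leq x$. This suffices if $x=2m$ or if $q$ is bounded in terms of $m$.
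Otherwise, let $r$ be the largest odd integer with $3r\leq q$. Then $r\geq q/9$ and
$\chi_c(G^{3r})\leq x$. For large $q$, Lemma~\ref{power} and Theorem~\ref{frame} give
$$\chi_c(G)-2m\leq4m\left(\frac{L_m}{r\varepsilon_m}\right)^{n}\frac{x-2m}{rx}
=O\left(\frac{x-2m}{q^{2m-1}}\right).$$

For the lower bound, we make two observations. First, if $H$ has an
$(l,\varepsilon,\delta)$-frame $(w,\phi)$, then $M_s(H)$ has an
$(l+1,\varepsilon+2/s,\delta)$-frame. Indeed, assume that $\|w\|\leq1$ and put
$$w'(v,i)=\left(\min\{1,2-\tfrac{2i}{s}\}\,w(v),\ (-1)^i\min\{1,\tfrac{2i}{s}\}\right),
\qquad\phi'(v,i)=\phi(v),$$
with $w'(z)=(0,(-1)^s)$ and $\phi'(z)=0$. Both minima change by at most $2/s$
between consecutive levels, and the second vanishes on level $0$, so (i) holds.
Condition (ii) holds because $\|w'(z)\|=1$, and $\|w'(v,i)\|<1$ implies $i<s/2$ and
$\|w(v)\|<1$.

Second, let $(w,\phi)$ be an $(n,\varepsilon,\delta)$-frame of $G$, and let $k$ be
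odd with $k\varepsilon\leq\frac12$. Then $(2w,\phi)$ is an
$(n,2k\varepsilon,k\delta)$-frame of $G^k$. This follows by summing along walks,
since a walk of length $k$ that starts where $\|w\|<\frac12$ stays where $\|w\|<1$.

Let $k$ be the least odd integer with $k\geq q$, and put
$s=\lceil4nk/\eta_m\rceil$. Suppose that $x>2m$. Let $\delta=\eta_m(1-2m/x)$, let $N$
be the least odd integer with $N\geq k/\delta$, and let $G=M_s^n(C_N)$. The map
$i\mapsto i(1+1/N)$ is a $(0,0,1/N)$-frame of $C_N$. By the two observations, $G$
has an $(n,2n/s,1/N)$-frame, and $G^k$ has an $(n,\eta_m,\delta)$-frame.
Lemmas~\ref{mono} and~\ref{color} now give
$$\chi_c(G^q)\leq\chi_c(G^k)\leq\frac{2m}{1-\delta}\leq x.$$
By Theorem~\ref{myc}(a), $\chi(G)=2m+1$. Since
$$|V(G)|\leq(s+1)^nN=O\left(\frac{q^{2m-1}}{x-2m}\right),$$
Lemma~\ref{count} gives the lower bound.

If $x=2m$, take $G=M_s^n(K_2)$. As $K_2$ has a $(0,0,0)$-frame, the same argument
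gives $\chi_c(G^q)\leq2m$, while $\chi_c(G)=2m$ by Theorem~\ref{myc}(b).
\end{proof}

In particular, for every $q>1$ there is a graph with $\chi_c(G)=\chi_c(G^q)=4$. So
the identity in Theorem~\ref{HT}(b) cannot itself be extended to the value $4$.
Its lower bound for $\chi_c(G^q)$ has the following counterpart.

\begin{cor}
If $q\geq1$ and $\chi_c(G)\geq2m$, then
$$\chi_c(G^q)\geq\min\left\{2m+2,\ 2m+\frac{q^{2m-1}}{C_m}\,(\chi_c(G)-2m)\right\}.$$
\end{cor}

For odd $k$, the dual power $\Omega_k(H)$ is a finite graph such that
$G^k\longrightarrow H$ if and only if $G\longrightarrow\Omega_k(H)$; see
\cite{HT10,Wro}. Thus $\chi_c(\Omega_k(K_{p/d}))=F(k,p/d)$. This number was computed
for $p/d<4$ in \cite{Tar,HT11}.

\begin{cor}
If $2m\leq p/d<2m+2$, then
$\chi_c(\Omega_k(K_{p/d}))=2m+\Theta\big((\frac pd-2m)k^{1-2m}\big)$, with constants
depending only on $m$. In particular, for fixed odd $t\geq3$, the largest circular
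chromatic number of a graph with an $s$-wide $t$-coloring is $t-1+\Theta(s^{2-t})$.
\end{cor}

\section{Circular Chromatic Number of Small Powers}
The remaining case is $x\geq4$ and $1-2/x<q<1$. Here $\Phi(q,x)$ tends to infinity
as $q$ decreases to $1-2/x$. We show that $F(q,x)$ grows at the same rate.

\begin{thm}\label{small}
For every rational number $x\geq4$ there is a constant $C(x)$ such that, for every
exponent $q$ with $1-2/x<q<1$,
$$\Phi(q,x)\leq F(q,x)\leq C(x)\,\Phi(q,x).$$
\end{thm}
\begin{proof}
The lower bound was noted after Theorem~\ref{HT}. Write $x=p/d$ in lowest terms.
All implied constants below depend only on $p$. Let $q=a/b$ with $a=2r+1$, and put
$\lambda=a-b+2b/x$. Then
$$0<\lambda<a<b<2a,\qquad\Phi(q,x)=2a/\lambda.$$
By Lemma~\ref{mono}, we may multiply $a$ and $b$ by an odd integer and assume that
$\lambda\geq6$.

Suppose that $\chi_c(G^q)\leq x$. Let $H=G^{1/b}$, and let $c$ be a homomorphism
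from $H^a$ to $K_{p/d}$. For $\theta\in\Z_p$, put
$W_\theta=c^{-1}(\{\theta,\ldots,\theta+d-1\})$. Apply Lemma~\ref{dist} in $H$, and
define $f_v\in[-r,r]^{p}$ by $f_v(\theta)=h_{W_\theta}(v)$. Let
$\Psi(z)=[\,b/2-|z|_{2b}\,]_r$, and let $\Gamma$ be the union of the $p!$ curves
$$y\longmapsto\big(\Psi(y+2b\tau(\theta)/p)\big)_{\theta\in\Z_p}\qquad(0\leq y\leq2b),$$
where $\tau$ is a permutation of $\Z_p$. Each curve is $1$-Lipschitz in the maximum
norm. Put $R(v)=\max\{\lambda,\dist(f_v,\Gamma)\}$, so that $R(v)\leq b$. We claim
that there is a constant $C$, depending only on $p$, such that
\begin{equation}\label{stab}
R(u)\leq C\|f_u-f_v\|\qquad\mbox{for every edge $uv$ of $G$.}
\end{equation}

Let $\Delta=\|f_u-f_v\|$. Since $R(u)\leq b$, we may assume that $\Delta\leq b/p^2$.
Let $u=v_0,v_1,\ldots,v_b=v$ be the path of $H$ replacing $uv$. For $i\in\Z$, put
$g_i=(-1)^if_{v_{i\bmod b}}$. Then $g_{i+b}=-g_i$. Also, $\|g_{i+1}-g_i\|$ is at
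most $1+\Delta$ if $b$ divides $i+1$, and at most $1$ otherwise. Hence
\begin{equation}\label{lip}
\|g_i-g_{i'}\|\leq|i-i'|_{2b}+\Delta.
\end{equation}

Let $T_\theta$ be the set of even $i\in\Z_{2b}$ with $v_{i\bmod b}\in W_\theta$.
Every even $i$ belongs to exactly $d$ of these sets. For $i,i'\in T_\theta$ we have
$g_i(\theta)=r$ and $g_{i'+b}(\theta)=-r$, so (\ref{lip}) gives
$$|i-i'|_{2b}\leq b-2r+\Delta=2b/x-\lambda+1+\Delta<2b/3.$$
A finite set whose diameter is less than a third of the circumference lies in an
arc whose length is that diameter. Therefore the arcs $[i-1,i+1]$ with
$i\in T_\theta$ lie in a closed arc $J_\theta\subseteq\R/2b\Z$ of length
$L=b-2r+\Delta+2$. The arcs $J_\theta$ cover the circle at least $d$ times, so
$$E:=pL-2bd=p(\Delta-\lambda+3)\geq0.$$
It follows that $\Delta\geq\lambda/2\geq3$ and $E\leq p\Delta\leq b/p<L$.

Let $z_\theta$ be the center of $J_\theta$. List all real lifts of the centers, with
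multiplicity, as a non-decreasing sequence $(y_l)_{l\in\Z}$ with $y_{l+p}=y_l+2b$.
We have $y_{l+d}-y_l\leq L$, since otherwise some point would be covered at most
$d-1$ times. These differences sum to $2bd=pL-E$ over a period. Hence all of them,
and also their mean $2bd/p$, lie in $[L-E,L]$. The $p$-periodic sequence
$e_l=y_l-2bl/p$ thus satisfies $|e_{l+d}-e_l|\leq E$. As $p$ and $d$ are coprime,
$|e_l-e_0|\leq pE$ for all $l$. So there is a permutation $\tau$ such that
\begin{equation}\label{centers}
|z_\theta-y_0-2b\tau(\theta)/p|_{2b}=O(\Delta)\qquad(\theta\in\Z_p).
\end{equation}

The numbers $2|T_\theta|$ are at most $L$ and sum to $pL-E$. Hence
$2|T_\theta|\geq L-E>0$, and every point of $J_\theta$ is within $E+1=O(\Delta)$ of
$T_\theta$. Put $s=|z_\theta|_{2b}$, and recall that $L/2\geq b/2-r$. Using
(\ref{lip}) to compare the indices $0$ and $b$ with the nearest points of
$T_\theta$, we obtain
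$$g_0(\theta)\geq\min\{r,b/2-s\}-O(\Delta),\qquad
-g_0(\theta)=g_b(\theta)\geq\min\{r,s-b/2\}-O(\Delta).$$
Since $|g_0(\theta)|\leq r$, this means that
$f_u(\theta)=g_0(\theta)=\Psi(z_\theta)+O(\Delta)$. By (\ref{centers}),
$\dist(f_u,\Gamma)=O(\Delta)$. Together with $\lambda\leq2\Delta$, this proves
(\ref{stab}).

For each integer $j\geq0$, partition $\R^p$ into a grid of half-open cubes of side
$2^j\lambda/C$. Color $v\in V(G)$ by the integer $j$ with
$2^j\lambda\leq R(v)<2^{j+1}\lambda$, together with the cube of the $j$th grid
containing $f_v$. By (\ref{stab}), this coloring is proper. If $j$ occurs, then
$2^j\lambda\leq b$, so $\Gamma$ is covered by $O(b/(2^j\lambda))$ balls of radius
$2^j\lambda$. The corresponding points $f_v$ lie within $2^{j+1}\lambda$ of $\Gamma$,
so they meet $O(b/(2^j\lambda))$ cubes. Summing over $j$ gives
$\chi(G)=O(b/\lambda)=O(\Phi(q,x))$.
\end{proof}

\section{Borsuk and Schrijver Graphs}
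In this section $|\cdot|$ is the Euclidean norm. The {\it Borsuk graph}
$B(d,\varepsilon)$ has the unit sphere $S^d\subseteq\R^{d+1}$ as its vertex set, and
$u,v$ are adjacent when $|u+v|\leq\varepsilon$. The vertices of the {\it Schrijver
graph} ${\rm SG}(N,k)$ are the $k$-subsets of $\{1,\ldots,N\}$ without two cyclically
consecutive elements, and disjoint sets are adjacent. Schrijver \cite{Sch} proved
that $\chi({\rm SG}(2k+d,k))=d+2$.

For even $d$, the circular chromatic number of ${\rm SG}(2k+d,k)$ is $d+2$
\cite{Meu,ST}, and so is that of $B(d,\varepsilon)$ for small $\varepsilon$ \cite{ST}.
For odd $d$, both tend to $d+1$ \cite{ST}. Theorem~\ref{frame} gives the rate of
convergence.

\begin{thm}\label{borsuk}
For fixed odd $d\geq3$ and $\varepsilon\to0$, we have
$\chi_c(B(d,\varepsilon))=d+1+\Theta(\varepsilon^d)$.
\end{thm}
\begin{proof}
Write a point of $S^d$ as $(y,\zeta)\in\R^{d-1}\times\mathbb{C}$. Put $w=2d\,y$ and
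$\phi=(\arg\zeta)/\pi$, with $\phi=0$ if $\zeta=0$. If $\|w\|<1$, then
$|\zeta|>\frac12$. For an edge with $\|w\|<1$ at both ends, (\ref{norm}) gives
$\big|\zeta/|\zeta|+\zeta'/|\zeta'|\big|\leq4\varepsilon$, so the angle between
$\zeta$ and $-\zeta'$ is at most $2\pi\varepsilon$. Hence $(w,\phi)$ is a
$(d-1,2d\varepsilon,2\varepsilon)$-frame, and Theorem~\ref{frame} with $2m=d+1$
gives the upper bound.

For the lower bound, cover $S^d$ by $O(\varepsilon^{-d})$ closed balls of radius
$\varepsilon/2$ with centers on $S^d$. Color the centers with $d+1$ colors. By the
Lyusternik--Shnirel'man theorem \cite{Mat}, the union of the balls of some color
contains two antipodal points. Two centers of this color are then adjacent. So
Lemma~\ref{count} applies to the subgraph induced by the centers.
\end{proof}

The bound obtained in \cite{ST} for the following graphs is $d+1+O(1/k)$.

\begin{cor}
For fixed odd $d\geq3$ and $k\to\infty$, we have
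$$\chi_c({\rm SG}(2k+d,k))=d+1+\Theta(k^{-d}).$$
\end{cor}
\begin{proof}
Let $N=2k+d$. The graph has $\frac{N}{k+d}\binom{k+d}{d}=O(k^d)$ vertices, so the
lower bound follows from Schrijver's theorem and Lemma~\ref{count}.

For the upper bound we use the alternating moment curve, as in the usual proof of
Schrijver's theorem \cite{Mat}. For a vertex $A$, define $z(A)\in\R^{d+1}$ by
$$z_j(A)=\frac1N\sum_{i\in A}(-1)^i\left(\frac iN\right)^j\qquad(0\leq j\leq d).$$
Adjacent vertices $A,B$ cover all but $d$ elements of $\{1,\ldots,N\}$, and an
alternating sum of a monotone sequence in $[0,1]$ has absolute value at most $1$.
Hence $\|z(A)+z(B)\|\leq(d+1)/N$.

At most $d$ differences between successive elements of $A$ exceed $2$, so the parity
of these elements changes at most $d$ times. Thus there is a polynomial
$P(t)=\pm\prod(t-t_l)$, with at most $d$ roots $t_l\in[0,1]$, such that
$(-1)^iP(i/N)\geq0$ for all $i\in A$. At most $N/4+d$ of the points $i/N$ lie within
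$1/(8d)$ of a root. For large $k$, it follows that at least $N/8$ elements $i\in A$
satisfy $|P(i/N)|\geq(8d)^{-d}$. The absolute values of the coefficients of $P$ sum
to at most $2^d$, so
$$2^d\|z(A)\|\geq\frac1N\sum_{i\in A}(-1)^iP(i/N)\geq\frac{(8d)^{-d}}{8}.$$
By (\ref{norm}), the map $A\mapsto z(A)/|z(A)|$ is a homomorphism from
${\rm SG}(N,k)$ to $B(d,\varepsilon)$ for some $\varepsilon=O(1/k)$. Now apply
Theorem~\ref{borsuk}.
\end{proof}

\end{document}
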